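\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\Av}{\operatorname*{Av}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\rest}{{\restriction}}
\newcommand{\B}{\mathcal B}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}

\title{The number of Banach spaces of a given density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B26, 46B03, 46E15, 03E05}
\keywords{Banach space of continuous functions, singular cardinal, ladder
system, stationary set, uniformly convex}

\begin{abstract}
Korpalski, Koszmider and Marciszewski showed that for uncountable regular
$\kappa$ there are $2^\kappa$ isomorphism types of Banach spaces $C(K)$ of
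density $\kappa$. They asked whether ZFC proves the same for singular
$\kappa$. This was open even for arbitrary Banach spaces.

We answer the question positively. For every uncountable cardinal $\kappa$
there are $2^\kappa$ scattered compact spaces of weight $\kappa$ such that
none of their function spaces is isomorphic to a quotient of a subspace of
another one.

The method also gives $2^\kappa$ uniformly convex spaces of density $\kappa$,
with unconditional bases, that are incomparable in the same sense.
\end{abstract}

\maketitle

\section{Introduction}

A Banach space of infinite density $\kappa$ is the completion of a normed
rational vector space of size $\kappa$. Hence there are at most $2^\kappa$
such spaces up to isomorphism. For $\kappa=\aleph_0$ the spaces $\ell_p$
attain this bound. The separable spaces $C(K)$, on the other hand, fall into
only $\aleph_1$ isomorphism classes, by the theorems of Bessaga and
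Pe\l czy\'nski \cite{BP} and of Miljutin \cite{Mi}.

Korpalski, Koszmider and Marciszewski \cite{KKM} recently proved that for
every uncountable regular $\kappa$ there are $2^\kappa$ pairwise
non-isomorphic spaces $C(K)$ of density $\kappa$. For the remaining, singular,
cardinals they asked whether the same can be proved without additional
hypotheses, either for spaces $C(K)$ or for Banach spaces of any form.

The corresponding problem for finer equivalence relations is settled. For every
uncountable $\kappa$ there are $2^\kappa$ pairwise non-homeomorphic compact
spaces of weight $\kappa$ (see \cite{KKM}), $2^\kappa$ models of size $\kappa$
of each countable unsuperstable theory \cite[Chapter VIII]{ShCT}, and
$2^\kappa$ simple AF algebras of density $\kappa$ \cite{FK}. These theorems do
not answer the question, since an isomorphism of Banach spaces need preserve
neither norms nor products.

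In this article we answer both forms of the question. For every uncountable
$\kappa$ we construct scattered compact spaces $K_A$ of weight $\kappa$, for
$A\subseteq\kappa$, such that $C(K_A)$ is isomorphic to a quotient of a
subspace of $C(K_B)$ exactly when $A\subseteq B$. We obtain the same for
uniformly convex spaces with unconditional bases. The precise statement is
Theorem \ref{main}. For regular $\kappa$ the resulting count of isomorphism
types is that of \cite{KKM}; the main new case is that of singular $\kappa$.

The approach comes from the work of Geschke and Shelah \cite{GS} on the number
of openly generated Boolean algebras. They code a stationary set as the set of
stages at which a filtration fails to be relatively complete. To dispense with
non-reflecting stationary sets, they use $\lambda$-systems of height greater
than one. Each final node of such a system carries several ladders, and the
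obstruction placed at the node disappears as soon as one of these ladders is
free. This device goes back to work of Shelah and of Eklof and Mekler on almost
free algebras (see \cite{EM}).

Reflection is also the difficulty at a singular cardinal. One would like to
code stationary sets in many regular $\lambda<\kappa$ at once. But a set coded
at a large $\lambda$ may reflect and imitate a set coded at a small one, and
non-reflecting sets of ordinals of countable cofinality are not available in
ZFC. We therefore use systems of height two. One ladder, of length $\omega$,
codes a subset of $\lambda$. The other, of length $\omega_1$, lives on a fixed
cardinal and records which $\lambda$ is meant. When two different systems are
compared, one of the two ladders is always free. This suffices to make a
suitable average small in one space and large in the other.

The other ingredients are classical. Ladder systems were used to build spaces
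$C(K)$ by Pol \cite{Pol}, function spaces on trees are studied by Haydon
\cite{Ha}, and our uniformly convex norms are of the kind introduced by
Baernstein \cite{Ba}. Lemma \ref{thin} is a form of Shelah's theorem on partial
squares \cite{Sh351}. We include its proof.

\section{Basic definitions and preliminary lemmas}

Banach spaces are real. We call $X$ a \emph{subquotient} of $Y$ if some closed
subspace of $Y$ admits a bounded linear map onto $X$. For infinite regular
cardinals $\theta<\lambda$ let
$S^\lambda_\theta=\{\delta<\lambda:\cf(\delta)=\theta\}$. We freely use Fodor's
lemma, the $\lambda$-completeness of the non-stationary ideal on $\lambda$, and
Solovay's theorem that a stationary subset of $\lambda$ splits into $\lambda$
stationary sets (see \cite{Je}).

\begin{defn}
A \emph{tree} is a non-empty set of transfinite sequences of ordinals that is
closed under initial segments, ordered by inclusion. We write $s\wedge t$ for
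the longest common initial segment of $s$ and $t$, and $s\dn$ for the set of
initial segments of $s$, including $s$. A \emph{forest} is a disjoint union of
copies of trees.

A downward closed subset $X$ of a forest $F$ is \emph{relatively complete} in
$F$ if for every $s\in F$ the set $s\dn\cap X$ is empty or has a largest
element.

A sequence $(s_k)_{k<N}$ in a tree is a \emph{comb} if for each $k<N$ there is
a node $a_k$ such that $a_k\subseteq s_l$ if and only if $l\geq k$. A subset of
a tree is \emph{binary} if it has no three distinct elements $s,s',s''$ with
$s\wedge s'=s\wedge s''=s'\wedge s''$.
\end{defn}

The terms of a comb are distinct and form a binary set. Indeed, for $k<l<l'$
the node $a_l$ lies below $s_l\wedge s_{l'}$ but not below $s_k$.

\begin{defn}
A \emph{ladder system of type $(\lambda,\theta)$} is a non-empty set
$S\subseteq S^\lambda_\theta$ together with strictly increasing cofinal maps
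$\eta_\delta:\theta\to\delta$ for $\delta\in S$. We denote it by $S$, and
subsets of $S$ inherit its ladders. Its tree is
$$T(S)=\{\eta_\delta\rest\xi:\delta\in S,\ \xi\leq\theta\}.$$
The system is \emph{thin} if for each $\beta<\lambda$ fewer than $\lambda$
nodes of $T(S)$ have their range included in $\beta$.
\end{defn}

Clearly $|T(S)|\leq\lambda$. If $\theta=\omega$ and $H$ is any set of ordinals,
then
\begin{equation}\label{few}
|\{s\in T(S):\ran(s)\subseteq H\}|\leq|H|+\aleph_0,
\end{equation}
since an infinite node is determined by the supremum of its range, which is a
limit point of $H$. In particular, all systems of type $(\lambda,\omega)$ are
thin.

\begin{lemma}\label{comb}
If $S$ is a stationary thin ladder system and $N<\omega$, then there are
$\delta_0,\dots,\delta_{N-1}\in S$ such that $(\eta_{\delta_k})_{k<N}$ is a
comb.
\end{lemma}

\begin{proof}
Let $S_0=S$ and $a_0=\emptyset$. Given a stationary set $S_k$, pick
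$\delta_k\in S_k$. For $\delta\in S_k$ above $\delta_k$, consider the shortest
initial segment of $\eta_\delta$ having an entry $\geq\delta_k$. Its range is
bounded in $\delta$. By Fodor's lemma and thinness, it is a fixed node
$a_{k+1}$ for all $\delta$ in a stationary set
$S_{k+1}\subseteq S_k\setminus(\delta_k+1)$.

If $l\geq k$, then $\delta_l\in S_k$ and so $a_k\subseteq\eta_{\delta_l}$. If
$l<k$, then $a_k$ has an entry $\geq\delta_l$ and so
$a_k\not\subseteq\eta_{\delta_l}$.
\end{proof}

The next notion is modelled on the filtrations by relatively complete
subalgebras in \cite{GS}.

\begin{defn}
Let $S\subseteq S^\lambda_\theta$. A forest $F$ is \emph{open along $S$} if
every $Z\subseteq F$ of size $\leq\lambda$ is covered by a continuous
increasing chain $(X_\gamma)_{\gamma<\lambda}$ of downward closed subsets of
$F$, each of size $<\lambda$, such that $X_\delta$ is relatively complete in
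$F$ for all $\delta\in S$.
\end{defn}

\begin{lemma}\label{open}
Let $S\subseteq S^\lambda_\theta$. The following are open along $S$:
\begin{itemize}
\item[a)] every tree of size $<\lambda$;
\item[b)] $T(S')$, if $S'$ is a thin system of type $(\lambda,\theta)$ and
$S'\cap S=\emptyset$;
\item[c)] $T(S')$, if $\theta>\omega$ and $S'$ is a system of type
$(\lambda',\omega)$ for some $\lambda'$;
\item[d)] every disjoint union of trees that are open along $S$.
\end{itemize}
\end{lemma}

\begin{proof}
For a) let each $X_\gamma$ be the whole tree.

For b) let $X_\gamma=\{s\in T(S'):\sup\ran(s)<\gamma\}$. These sets have size
$<\lambda$ by thinness. Let $\delta\in S$ and $s\in T(S')$, and let $t$ be the
longest initial segment of $s$ with range included in $\delta$. If $\ran(t)$
were cofinal in $\delta$, then $t$ would have length $\theta$, and so $\delta$
would belong to $S'$. Hence $t\in X_\delta$, and $t$ is the largest element of
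$s\dn\cap X_\delta$.

For c) we may write $Z=\{s_\gamma:\gamma<\lambda\}$. Put
$H_\gamma=\bigcup_{\beta\leq\gamma}\ran(s_\beta)$ and
$$X_\gamma=\{s\in T(S'):\ran(s)\subseteq H_\beta\text{ for some }
\beta<\gamma\}.$$
By (\ref{few}), $|X_\gamma|<\lambda$. Let $\delta\in S$ and $s\in T(S')$. The
set $s\dn\cap X_\delta$ is countable and $\cf(\delta)>\omega$. So a single
$\beta<\delta$ works for all its members. Their union is then the largest
element of $s\dn\cap X_\delta$.

For d) list the trees that meet $Z$ as $(T_j)_{j<\tau}$, where
$\tau\leq\lambda$. Choose a chain $(X^j_\gamma)_{\gamma<\lambda}$ for
$Z\cap T_j$ in $T_j$, and let
$X_\gamma=\bigcup_{j<\min(\gamma,\tau)}X^j_\gamma$.
\end{proof}

\begin{lemma}\label{delta}
Let $S\subseteq S^\lambda_\theta$ be stationary and let $F$ be open along $S$.
Suppose $m<\omega$ and $s_{\delta,i}\in F$ for $\delta\in S$ and $i<m$. Then
there are a stationary $S'\subseteq S$ and a set $R\subseteq F$ such that for
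all $i,i'<m$ and all distinct $\delta,\delta'\in S'$:
\begin{itemize}
\item[(i)] $s_{\delta,i}\dn\cap R=s_{\delta',i}\dn\cap R$;
\item[(ii)] $s_{\delta,i}\dn\cap s_{\delta',i'}\dn\subseteq R$;
\item[(iii)] if $s_{\delta,i}\in R$, then $s_{\delta,i}=s_{\delta',i}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a chain $(X_\gamma)_{\gamma<\lambda}$ as in the definition that covers all
the $s_{\delta,i}$. After intersecting $S$ with a club, we have
$s_{\delta,i}\in X_{\delta'}$ whenever $\delta<\delta'$ are in $S$. Each set
$s_{\delta,i}\dn\cap X_\delta$ is empty or has a largest element, and this
element lies in $X_\gamma$ for some $\gamma<\delta$. By Fodor's lemma and since
$|X_\gamma|<\lambda$, there is a stationary $S'\subseteq S$ on which
$R_i=s_{\delta,i}\dn\cap X_\delta$ does not depend on $\delta$. We may also
assume that the truth value of $s_{\delta,i}\in X_\delta$ is constant on $S'$.

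Let $R=\bigcup_{i<m}R_i$. For $\delta\in S'$ we have $R\subseteq X_\delta$, so
$s_{\delta,i}\dn\cap R=R_i$. This gives (i). If $\delta<\delta'$, then
$s_{\delta,i}\dn\cap s_{\delta',i'}\dn\subseteq
X_{\delta'}\cap s_{\delta',i'}\dn=R_{i'}$, which gives (ii). If
$s_{\delta,i}\in R$, then both $s_{\delta,i}$ and $s_{\delta',i}$ are the
largest element of $R_i$, which gives (iii).
\end{proof}

We now introduce the Banach spaces. The exponent $p=1$ stands for the spaces of
continuous functions, and $1<p<\infty$ for the uniformly convex ones.

\begin{defn}
A \emph{scheme} is a family $\B=(T_j,U_j)_{j\in J}$ of pairs of trees. We take
all these trees to be disjoint copies, and let
$L(\B)=\bigcup_{j\in J}T_j\times U_j$.

1. Give each tree the topology generated by the sets $s\dn$ and their
complements, and let $L(\B)$ be the topological sum of the products
$T_j\times U_j$. Put $X_1(\B)=C_0(L(\B))$. For $(s,t)\in L(\B)$ let $z_{s,t}$
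be the indicator function of $s\dn\times t\dn$.

2. Let $1<p<\infty$ and fix some $q$ with $p<q<\infty$. A finite subset of
$L(\B)$ is \emph{admissible} if it is included in $A\times B$ for some
$j\in J$ and some binary sets $A\subseteq T_j$ and $B\subseteq U_j$. Let
$X_p(\B)$ be the completion of the finitely supported functions on $L(\B)$
under
$$\|x\|=\sup\Bigl(\sum_i\|x\rest D_i\|_{\ell_p}^q\Bigr)^{1/q},$$
where $(D_i)$ ranges over the finite families of pairwise disjoint admissible
sets. Here $z_{s,t}$ denotes the unit vector at $(s,t)$.

In both cases, for vectors $x_0,\dots,x_{2n-1}$ we write
$$\Av_{k<2n}x_k=n^{-1/p}\Bigl(\sum_{n\leq k<2n}x_k-\sum_{k<n}x_k\Bigr).$$
\end{defn}

The vectors $z_{s,t}$ have norm one. For $p>1$ they form a $1$-unconditional
basis. For $J'\subseteq J$ we regard $X_p(\B\rest J')$ as a subspace of
$X_p(\B)$. Restriction of functions is a contractive projection onto it.

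\begin{lemma}\label{spaces}
\begin{itemize}
\item[a)] $L(\B)$ is locally compact, Hausdorff and scattered, and the
$z_{s,t}$ span a dense subspace of $X_1(\B)$.
\item[b)] Let $p>1$ and let $x$ be the sum of finitely many vectors
$x_k\in X_p(\B)$ with pairwise disjoint supports. Then
$$\Bigl(\sum_k\|x_k\|^q\Bigr)^{1/q}\leq\|x\|\leq
\Bigl(\sum_k\|x_k\|^p\Bigr)^{1/p}.$$
If no admissible set meets more than $r$ of the supports, then moreover
$\|x\|\leq r(\sum_k\|x_k\|^q)^{1/q}$.
\item[c)] Let $p\geq1$. If $(s_k)_{k<2n}$ is a comb in $T_j$,
$(t_l)_{l<2n'}$ is a comb in $U_j$, and $t\in U_j$, then
$$\Bigl\|\Av_{k<2n}z_{s_k,t}\Bigr\|\geq1\quad\text{and}\quad
\Bigl\|\Av_{k<2n}\Av_{l<2n'}z_{s_k,t_l}\Bigr\|\geq1.$$
\end{itemize}
\end{lemma}

\begin{proof}
a) The sets $s\dn$ are clopen and separate points. Each of them is homeomorphic
to a successor ordinal, because $s\dn\cap t\dn=(s\wedge t)\dn$. So the trees,
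and hence $L(\B)$, are locally compact, Hausdorff and scattered. The product of
two functions $z_{s,t}$ is zero or again of this form. These functions separate
points and have no common zero, so the Stone--Weierstrass theorem applies.

b) The first inequality follows by computing $\|x_k\|$ with admissible subsets
of the support of $x_k$. For the others, fix disjoint admissible sets $D_i$ and
put $c_{ik}=\|x_k\rest D_i\|_{\ell_p}$. Then
$\|x\rest D_i\|_{\ell_p}=(\sum_kc_{ik}^p)^{1/p}$ and
$\sum_ic_{ik}^q\leq\|x_k\|^q$. The second inequality is now the triangle
inequality in $\ell_{q/p}$. Under the additional hypothesis,
$(\sum_kc_{ik}^p)^{1/p}\leq r\max_kc_{ik}\leq r(\sum_kc_{ik}^q)^{1/q}$. Take
$q$-th powers and sum over $i$.

c) For $p>1$ the supports of the two vectors are admissible, and their
$\ell_p$-norms are at least $1$. For $p=1$ choose nodes $a$ and $b$ such that
$a\subseteq s_k$ if and only if $k\geq n$, and $b\subseteq t_l$ if and only if
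$l\geq n'$. The first function takes the value $1$ at $(a,t)$, and the second
takes the value $1$ at $(a,b)$.
\end{proof}

\section{The number of Banach spaces of regular density}

Call a scheme $\B$ with index set $J$ \emph{independent} if for all
$p\in[1,\infty)$ and all $j\in J$ the space $X_p(\B\rest\{j\})$ is not a
subquotient of $X_p(\B\rest(J\setminus\{j\}))$. The families of Banach spaces
will be obtained from the subsets of an independent scheme. At a regular
cardinal one ladder per node is enough.

\begin{thm}\label{regular}
For every uncountable regular cardinal $\kappa$ there is an independent scheme
consisting of $\kappa$ pairs of trees of size $\leq\kappa$.
\end{thm}

Lemma \ref{spaces} c) says that averages along combs are large in the space
built from a ladder system $S$. The next lemma says that some of them are small
wherever the trees are open along $S$. We state it in the generality needed for
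singular cardinals.

\begin{lemma}\label{key}
Let $S$ be a stationary thin ladder system and let $p\in[1,\infty)$. Let $\B$
be a scheme whose index set is partitioned into $J'$ and $J''$, with
corresponding projections $P'$ and $P''$. Suppose that $T_j$ and $U_j$ are open
along $S$ for all $j\in J'$.

Let $(y_\delta)_{\delta\in S}$ be a bounded family in $X_p(\B)$ with
$\|P''y_\delta\|\leq b$ for all $\delta$, and let $\varepsilon>0$. Then there
are $n\geq1$ and $\delta_0,\dots,\delta_{2n-1}\in S$ such that
$(\eta_{\delta_k})_{k<2n}$ is a comb and $y=\Av_{k<2n}y_{\delta_k}$ satisfies
$$\|P'y\|\leq\varepsilon\quad\text{and}\quad\|P''y\|\leq2b+\varepsilon.$$
\end{lemma}

\begin{proof}
Let $M=1+\sup_\delta\|y_\delta\|$ and $\rho=\min(1,\varepsilon/7)$. Let $F$ be
the union of the trees $T_j$ and $U_j$ for $j\in J'$. By Lemma \ref{open} d),
$F$ is open along $S$. To \emph{shrink} $S$ means to replace it by a stationary
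subset. This preserves all hypotheses.

We choose $n$ and shrink $S$ so that the two estimates hold for all choices of
distinct $\delta_0,\dots,\delta_{2n-1}\in S$. Lemma \ref{comb} then finishes
the proof.

{\bf Case I.} $p=1$. The triangle inequality gives $\|P''y\|\leq2b$. For each
$\delta$ choose a finite rational combination
\begin{equation}\label{approx}
u_\delta=\sum_{i<m}r_i\,z_{s_{\delta,i},t_{\delta,i}}
\end{equation}
with all nodes in $F$ and $\|P'y_\delta-u_\delta\|\leq\rho$. Shrink $S$ so that
$m$ and the $r_i$ do not depend on $\delta$. Apply Lemma \ref{delta} to the
$2m$ nodes $s_{\delta,i},t_{\delta,i}$ to obtain $R$, and shrink $S$
accordingly.

Let $(s,t)\in L(\B)$. If $s,t\in R$, then by (i) the value $u_\delta(s,t)$ does
not depend on $\delta$. Otherwise, by (ii), it is non-zero for at most one
$\delta$. Hence $\|\Av_ku_{\delta_k}\|\leq M/n$. For $n\geq M/\rho$ we get
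$\|P'y\|\leq\rho+2\rho\leq\varepsilon$.

{\bf Case II.} $p>1$. For each $\delta$ choose a finite set
$G_\delta\subseteq L(\B\rest J')$ such that the restriction of $P'y_\delta$ to
the complement of $G_\delta$ has norm $\leq\rho$. Shrink $S$ so that all
$G_\delta$ have the same size $m$. Since $q>p$, we can now fix $n$ with
\begin{equation}\label{n}
4mM(2n)^{1/q}\leq\rho\,n^{1/p}.
\end{equation}
Choose finitely supported rational vectors $v_\delta$ with
$\|y_\delta-v_\delta\|\leq\rho/n$. Then
$\|y-\Av_kv_{\delta_k}\|\leq2\rho$. Let $u_\delta=v_\delta\rest G_\delta$ and
$w_\delta=P'v_\delta-u_\delta$. We have
$$\|u_\delta\|\leq M,\qquad\|w_\delta\|\leq2\rho,\qquad
\|P''v_\delta\|\leq b+\rho.$$

First consider the $w_\delta$. Enumerate their supports and shrink $S$ so that
the size of the support and the list of values are constant. Apply Lemma
\ref{delta}, regarding $L(\B)$ as a forest of one-point trees. After shrinking,
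the $w_\delta$ agree on a fixed set, and their supports are pairwise disjoint
outside that set. The common part cancels in the average. Do the same for the
vectors $P''v_\delta$. By the upper estimate in Lemma \ref{spaces} b),
$$\Bigl\|\Av_kw_{\delta_k}\Bigr\|\leq4\rho\quad\text{and}\quad
\Bigl\|\Av_kP''v_{\delta_k}\Bigr\|\leq2(b+\rho).$$
In particular, $\|P''y\|\leq2b+4\rho\leq2b+\varepsilon$.

Now write $u_\delta$ in the form (\ref{approx}), where the pairs
$(s_{\delta,i},t_{\delta,i})$ enumerate $G_\delta$. Shrink $S$ so that the
$r_i$ are constant, and apply Lemma \ref{delta} in $F$ as in Case I. By (iii),
the restriction of $u_\delta$ to $R\times R$ does not depend on $\delta$. Let
$u'_\delta$ be the remaining part of $u_\delta$. By (ii), the $u'_\delta$ have
pairwise disjoint supports.

{\bf Claim.} An admissible set meets the supports of at most $4m$ of the
$u'_\delta$.

Let the admissible set be included in $A\times B$, with $A$ and $B$ binary. If
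it meets the support of $u'_\delta$, then $s_{\delta,i}\in A\setminus R$ or
$t_{\delta,i}\in B\setminus R$ for some $i<m$. Fix $i$. For distinct
$\delta,\delta'$ with $s_{\delta,i},s_{\delta',i}\in A\setminus R$, these two
nodes are distinct by (ii). By (i) and (ii),
$$(s_{\delta,i}\wedge s_{\delta',i})\dn=s_{\delta,i}\dn\cap R,$$
and the right-hand side depends on neither $\delta$ nor $\delta'$. Since $A$ is
binary, there are at most two $\delta$ with $s_{\delta,i}\in A\setminus R$. The
same holds for $t_{\delta,i}$ and $B$. This proves the claim.

The claim, Lemma \ref{spaces} b) and (\ref{n}) give
$\|\Av_ku_{\delta_k}\|=\|\Av_ku'_{\delta_k}\|\leq\rho$. Altogether,
$\|P'y\|\leq\rho+4\rho+2\rho\leq\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
Choose ladders on $S^\kappa_\omega$ and split this set into stationary sets
$S_j$, $j<\kappa$. Let $T_j=T(S_j)$ and $U_j=\{\emptyset\}$.

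Suppose $Q$ is a bounded operator from a closed subspace $Z$ of
$X_p(\B\rest(\kappa\setminus\{j\}))$ onto $X_p(\B\rest\{j\})$. By the open
mapping theorem there is a bounded family $(y_\delta)_{\delta\in S_j}$ in $Z$
with $Qy_\delta=z_{\eta_\delta,\emptyset}$. By Lemma \ref{open} a) and b), the
trees with index different from $j$ are open along $S_j$. Given
$\varepsilon>0$, Lemma \ref{key} with $J''=\emptyset$ yields an average
$y\in Z$ along a comb with $\|y\|\leq\varepsilon$. By Lemma \ref{spaces} c),
$\|Qy\|\geq1$. This is impossible for small $\varepsilon$.
\end{proof}

\section{Banach spaces of singular density}

\subsection{Thin ladder systems of uncountable cofinality}

Lemma \ref{open} does not compare two systems of types $(\lambda,\omega)$ and
$(\lambda',\omega)$ with $\lambda<\lambda'$. However, by part c), the trees of
both are open along any set of ordinals of cofinality $\omega_1$. We will use
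such sets to tell $\lambda$ and $\lambda'$ apart. For this they have to carry
thin ladder systems.

\begin{lemma}[Shelah, cf.\ \cite{Sh351}]\label{thin}
If $\nu\geq\aleph_2$ is regular and $\mu=\nu^+$, then there is a stationary
thin ladder system $E$ of type $(\mu,\omega_1)$.
\end{lemma}

\begin{proof}
For each $\beta<\mu$ write $\beta$ as the union of a continuous increasing
chain $(D^\beta_i)_{i<\nu}$ of sets of size $<\nu$. For
$\alpha\in S^\mu_{\omega_1}$, club many $i<\nu$ satisfy:
\begin{itemize}
\item[(1)] $D^\alpha_i$ is cofinal in $\alpha$;
\item[(2)] $D^\alpha_i\cap\beta=D^\beta_i$ for all $\beta\in D^\alpha_i$;
\item[(3)] for all $i'<i$, the limit points of $D^\alpha_{i'}$ below $\alpha$
belong to $D^\alpha_i$.
\end{itemize}
Here (1) holds for all large $i$, since $\omega_1<\nu$. For (2), note that any
two such chains with union $\beta$ agree on a club, and take a diagonal
intersection. For (3), note that $D^\alpha_{i'}$ has fewer than $\nu$ limit
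points.

Choose such an $i=i(\alpha)$ of cofinality $\omega_1$. By (3),
$D^\alpha_{i(\alpha)}$ contains the supremum of each of its non-empty countable
subsets. On a stationary set $E\subseteq S^\mu_{\omega_1}$ both $i(\alpha)=i$
and $\otp(D^\alpha_i)=\tau$ are constant. By (1), $\cf(\tau)=\omega_1$. Fix a
strictly increasing continuous cofinal map $h:\omega_1\to\tau$. For
$\alpha\in E$ let $\eta_\alpha(\xi)$ be the $h(\xi)$-th element of
$D^\alpha_i$. Then $\eta_\alpha$ is strictly increasing, continuous and cofinal
in $\alpha$.

If $\eta_\alpha(\xi)=\beta$, then by (2) the sequence $\eta_\alpha\rest(\xi+1)$
is determined by $\beta$ and $\xi$. By continuity, every node of $T(E)$ of
countable length is therefore determined by its length and the supremum of its
range. This also holds for the nodes of length $\omega_1$. Hence at most $\nu$
nodes have their range included in a given ordinal below $\mu$.
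\end{proof}

\subsection{Systems of height two}

\begin{thm}\label{singular}
For every singular cardinal $\kappa$ there is an independent scheme consisting
of $\kappa$ pairs of trees of size $<\kappa$.
\end{thm}

\begin{proof}
Let $\nu=\max(\cf(\kappa),\aleph_2)$ and $\mu=\nu^+$, so that $\mu<\kappa$.
Take $E$ from Lemma \ref{thin} and split it into stationary sets $E_\iota$,
$\iota<\cf(\kappa)$. Let $(\lambda_\iota)_{\iota<\cf(\kappa)}$ be an increasing
sequence of regular cardinals above $\mu$ with supremum $\kappa$. For each
$\iota$ choose ladders on $S^{\lambda_\iota}_\omega$ and split this set into
stationary sets $S_{\iota,\xi}$, $\xi<\lambda_\iota$. Let
$$J=\{(\iota,\xi):\iota<\cf(\kappa),\ \xi<\lambda_\iota\},\qquad
T_{\iota,\xi}=T(S_{\iota,\xi}),\qquad U_{\iota,\xi}=T(E_\iota).$$
This defines a scheme $\B$ with $|J|=\kappa$.

Fix $p$ and $j=(\iota,\xi)\in J$, and write $S=S_{\iota,\xi}$. Partition
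$J\setminus\{j\}$ into
$$J_1=\{(\iota,\xi')\in J:\xi'\neq\xi\}\quad\text{and}\quad
J_2=\{(\iota',\xi')\in J:\iota'\neq\iota\},$$
with corresponding projections $P_1$ and $P_2$. Each part is open along one of
the two ladder systems belonging to $j$:
\begin{itemize}
\item[I.] The trees with index in $J_1$ are open along $S$. For the first trees
this is Lemma \ref{open} b). For the second trees it is Lemma \ref{open} a),
since $|T(E_\iota)|\leq\mu<\lambda_\iota$.
\item[II.] The trees with index in $J_2$ are open along $E_\iota$. For the
first trees this is Lemma \ref{open} c), and for the second trees it is Lemma
\ref{open} b).
\end{itemize}

Suppose $Q$ is a bounded operator from a closed subspace $Z$ of
$X_p(\B\rest(J\setminus\{j\}))$ onto $X_p(\B\rest\{j\})$. By the open mapping
theorem there are $M<\infty$ and vectors $y_{\delta,\alpha}\in Z$, for
$\delta\in S$ and $\alpha\in E_\iota$, such that
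$$\|y_{\delta,\alpha}\|\leq M\quad\text{and}\quad
Qy_{\delta,\alpha}=z_{\eta_\delta,\eta_\alpha}.$$
Choose $\varepsilon>0$ with $4\varepsilon\|Q\|<1$.

We first average over $\alpha$. For each $\delta\in S$ apply Lemma \ref{key} to
the system $E_\iota$ and the family $(y_{\delta,\alpha})_{\alpha\in E_\iota}$,
with $J'=J_2$ and $b=M$. This is possible by II. We obtain a finite sequence
$(\alpha_l)_{l<2n'}$ in $E_\iota$, whose ladders form a comb, such that
$y_\delta=\Av_{l<2n'}y_{\delta,\alpha_l}$ satisfies
$$\|P_2y_\delta\|\leq\varepsilon\quad\text{and}\quad
\|P_1y_\delta\|\leq2M+\varepsilon.$$
The sequence depends on $\delta$, but there are only $\mu<\lambda_\iota$
possibilities for it. So it is the same for all $\delta$ in a stationary set
$S^*\subseteq S$.

Next we average over $\delta$. Apply Lemma \ref{key} to $S^*$ and the bounded
family $(y_\delta)_{\delta\in S^*}$, with $J'=J_1$ and $b=\varepsilon$. This is
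possible by I. We obtain $(\delta_k)_{k<2n}$ in $S^*$, whose ladders form a
comb, such that $y=\Av_{k<2n}y_{\delta_k}$ satisfies
$$\|P_1y\|\leq\varepsilon\quad\text{and}\quad\|P_2y\|\leq3\varepsilon.$$
Thus $y\in Z$ and $\|Qy\|\leq4\varepsilon\|Q\|<1$. On the other hand,
$$Qy=\Av_{k<2n}\Av_{l<2n'}z_{\eta_{\delta_k},\eta_{\alpha_l}},$$
which has norm at least $1$ by Lemma \ref{spaces} c). This contradiction shows
that $\B$ is independent.
\end{proof}

\subsection{Many Banach spaces}

We use one fact from the theory of Banach lattices. If a Banach lattice
satisfies an upper $p$-estimate and a lower $q$-estimate for some
$1<p\leq q<\infty$, then it has an equivalent uniformly convex lattice norm
\cite[1.f.7, 1.d.8 and 1.f.1]{LT}. By Lemma \ref{spaces} b), this applies to
$X_p(\B)$ for $p>1$.

\begin{thm}\label{main}
Let $\kappa$ be an uncountable cardinal. Each of the two classes
\begin{itemize}
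\item[a)] spaces $C(K)$ with $K$ scattered, compact and of weight $\kappa$,
\item[b)] uniformly convex spaces of density $\kappa$ with a $1$-unconditional
basis
\end{itemize}
contains a family $(Y_A)_{A\subseteq\kappa}$ with the following properties. If
$A\subseteq B$, then $Y_A$ is isomorphic to a complemented subspace of $Y_B$.
If $A\not\subseteq B$, then $Y_A$ is not a subquotient of $Y_B$.
\end{thm}

\begin{proof}
By Theorems \ref{regular} and \ref{singular}, there is an independent scheme
$\B$ of trees of size $\leq\kappa$ with index set $J=\kappa\times2$. For
$A\subseteq\kappa$ let
$$\B_A=\B\rest\bigl((A\times\{0\})\cup(\kappa\times\{1\})\bigr).$$
Then $|L(\B_A)|=\kappa$.

Fix $p\geq1$. If $A\subseteq B$, then $X_p(\B_A)$ is a complemented subspace of
$X_p(\B_B)$. Now let $\gamma\in A\setminus B$ and $j=(\gamma,0)$. Then
$X_p(\B\rest\{j\})$ is a subspace of $X_p(\B_A)$, and $X_p(\B_B)$ is a subspace
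of $X_p(\B\rest(J\setminus\{j\}))$. By independence, $X_p(\B_A)$ is not a
subquotient of $X_p(\B_B)$.

For b) take any $p>1$ and let $Y_A$ be $X_p(\B_A)$ with an equivalent uniformly
convex lattice norm.

For a) let $K_A$ be the one-point compactification of $L(\B_A)$ and let
$Y_A=C(K_A)$. By Lemma \ref{spaces} a), $K_A$ is scattered. Its points are
separated by the $\kappa$ clopen sets $s\dn\times t\dn$. The points
$(\emptyset,\emptyset)$ of the summands form a clopen discrete subset of
$L(\B_A)$ of size $\kappa$. So $K_A$ has weight $\kappa$. Moreover, adding an
isolated point to $L(\B_A)$ does not change its homeomorphism type. Hence
$C(K_A)\cong X_1(\B_A)\oplus\mathbb R\cong X_1(\B_A)$.
\end{proof}

There are $2^\kappa$ pairwise incomparable subsets of $\kappa$, and $C(K)$ has
density $\kappa$ when $K$ has weight $\kappa$. Together with the upper bound
from the introduction, this answers the question of \cite{KKM}.

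\begin{corollary}
For every uncountable cardinal $\kappa$, regular or singular, there are exactly
$2^\kappa$ isomorphism types of Banach spaces $C(K)$ of density $\kappa$, and
exactly $2^\kappa$ isomorphism types of uniformly convex spaces of density
$\kappa$. In each class one can find $2^\kappa$ spaces none of which is
isomorphic to a subspace, a quotient, or a quotient of a subspace of another.
\end{corollary}

The compact spaces $K_A$ have $\kappa$ isolated points, whereas the Stone
spaces of the algebras in \cite{GS} satisfy the countable chain condition. Our
estimates rely on disjointness of supports and do not apply to those spaces. We
therefore leave the following open.

\begin{question}
Let $\kappa\geq\aleph_2$. Are there $2^\kappa$ pairwise non-isomorphic Banach
spaces $C(K)$ such that $K$ is the Stone space of an openly generated Boolean
algebra of size $\kappa$?
\end{question}

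\end{document}
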